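\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ub}{\mathbf u}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\qf}{\mathfrak q}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title[QGSW fronts with small localized curvature]{Global solutions of quasi-geostrophic shallow-water fronts with small localized curvature}
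\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a quasi-geostrophic shallow-water front $y=\vp(t,x)$ remains a graph for all time if its initial slope is small and $\jp x^\alpha\vp_0''$ is small in $H^\sigma$ for some $\alpha>1/2$ and $\sigma>1$. Neither threshold can be lowered in the accompanying decay estimate. The two ends of the front may point in different directions. On the length scale $t^{1/3}$, the front converges to a self-similar curve whose curvature solves the second Painlev\'e equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quasi-geostrophic shallow-water (QGSW) equation with unit deformation radius is
\begin{equation}
q_t+\ub\cdot\nabla q=0,\qquad \ub=\nabla^\perp(1-\Delta)^{-1}q.
\end{equation}
It models a thin, rapidly rotating layer of fluid with potential vorticity $q$. Because $q$ is transported, there are solutions that take only two values. They are determined by the moving curve across which $q$ jumps.

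\medskip
\noindent{\bf Vortex patches.}
When the curve is closed, it bounds a patch. For the Euler equation, the regularity of the boundary persists for all time by the theorems of Chemin \cite{Ch} and Bertozzi and Constantin \cite{BC}. The QGSW case is treated by Maga\~na, Mateu and Orobitg \cite{MMO}.

\medskip
\noindent{\bf Vortex fronts.}
When the curve is an unbounded graph, one also has to show that it never overturns, and the known proofs use dispersion. Small localized fronts of the surface quasi-geostrophic family were shown to be global by C\'ordoba, G\'omez-Serrano and Ionescu \cite{CGI} and by Hunter, Shu and Zhang \cite{HSZ}. Ai and Avadanei \cite{AA} greatly reduced the regularity, assuming $x\vp_0'\in L^2$. In these global results the slope vanishes at infinity. For some members of the family, G\'omez-Serrano and Pasquariello \cite{GSP} have constructed exactly self-similar fronts with two asymptotic slopes.

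\medskip
\noindent{\bf The QGSW front.}
With a suitable normalization of the jump of $q$, a QGSW front $y=\vp(t,x)$ solves
\begin{equation}\label{front}
\vp_t(x)=\frac1\pi\int_\R\big(\vp_x(x+\zeta)-\vp_x(x)\big)K_0\Big(\sqrt{\zeta^2+(\vp(x+\zeta)-\vp(x))^2}\Big)\diff\zeta,\qquad \vp|_{t=1}=\vp_0.
\end{equation}
It is convenient to start at $t=1$. Up to a reflection, a change of time unit and a moving frame, this is the equation derived by Yan and Zhang \cite{YZ}. They proved \cite[Theorem 5.1]{YZ} that the solution is global when
\begin{equation}\label{YZ}
\|\vp_0\|_{H^{130}}+\|x\vp_0\|_{L^2}+\|(|\xi|^{0.4}+|\xi|^{11})\hat\vp_0\|_{L^\infty}\ll1.
\end{equation}
We know of no later improvement of this theorem. In Theorem \ref{main} we replace \eqref{YZ} by
\begin{equation}\label{ours}
|\vp_0'(0)|+\|\jp x^\alpha\vp_0''\|_{H^\sigma}\ll1,\qquad \alpha>\tfrac12,\quad\sigma>1.
\end{equation}
This extends their existence result in three ways.
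\begin{itemize}
\item The front needs just over three derivatives, and the exponent of the weight need only exceed $1/2$. The decay estimate of the theorem is false if $\sigma<1$ or $\alpha\le1/2$ (Proposition \ref{sharp}).
\item Only the curvature has to be localized. The step $\ve\tanh x$ and the rounded corner $\ve\sqrt{1+x^2}$ are admissible. If the two asymptotic slopes differ, then the slope does not decay at all, and a nonlinear self-similar regime appears (Theorem \ref{asym}).
\item By interpolation, smallness of $\|\vp_0\|_{H^r}+\|x\vp_0\|_{L^2}$ implies \eqref{ours} whenever $r(1-\alpha)\ge\sigma+2$. So in \eqref{YZ} one can replace $130$ by any $r>6$ and delete the third norm.
\end{itemize}
We do not settle the endpoint $\sigma=1$. The optimality statement concerns decay; we do not decide whether less localized small fronts can overturn.

Two difficulties have to be overcome. The first is that the coefficients of \eqref{front} depend on the slope, which need not decay. We therefore work with the curvature as a function of arclength. For long waves it formally obeys the modified Korteweg--de Vries (mKdV) equation, as found by Goldstein and Petrich \cite{GP} for patches and by Nycander, Dritschel and Sutyrin \cite{NDS} for shallow-water fronts. The low frequencies are then critical, as in the small-data theory of mKdV \cite{HN,GPR,HG,CCV}. The limiting self-similar curves are those of Perelman and Vega \cite{PV}.

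The second difficulty is that the dispersion degenerates at both zero and infinite frequency, while the equation is quasilinear. With a weight close to $|x|^{1/2}$, waves that start far away may briefly concentrate where the slowest or the fastest waves are located. We control these encounters on average in time, by a weighted form of Kato's local smoothing estimate \cite{Ka}. Its proof uses an exact density--flux identity of the kind employed by Ifrim and Tataru \cite{IT2}. Once this estimate is available, all interactions between different group velocities reduce to H\"older's inequality and one commutator bound. For the remaining interactions we use a normal form, together with the vector field and wave packet ideas of \cite{IT1}. As in \cite{YZ,CGI,GPR}, the bootstrap couples a slowly growing weighted norm with a bounded $Z$-norm.

Section \ref{s:pre} fixes the notation and the weights. Section \ref{s:eq} puts the equation in arclength form, and Section \ref{s:loc} solves it locally. The main results and the bootstrap are stated in Section \ref{s:glo}. The dispersive, weighted and $Z$-norm estimates occupy Sections \ref{s:dis}, \ref{s:we} and \ref{s:z}. Section \ref{s:asy} treats the asymptotics and optimality, and the symbols are estimated in the appendix.

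\section{Preliminaries}\label{s:pre}

The spatial variable will be the arclength $s$. We write $\hat f(\xi)=\int fe^{-is\xi}\diff s$, $D=-i\partial_s$, $\jp\xi=(1+\xi^2)^{1/2}$ and $H^{r,a}=\{f:\jp s^af\in H^r\}$. For $\la>0$ put
\[
\la_-=\min(\la,1),\qquad \la_+=\max(\la,1).
\]
Let $\psi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $\la$, the multipliers $P_{\le\la}$ and $P_\la$ have symbols $\psi(\xi/\la)$ and $\psi_\la(\xi)=\psi(\xi/\la)-\psi(2\xi/\la)$. About the Bessel functions we need
\[
\tfrac1\pi K_0(|\cdot|)*f=\jp D^{-1}f,\qquad K_1(z)=-K_0'(z)=\int_0^\infty e^{-z\cosh u}\cosh u\diff u\quad(\Re z>0),
\]
and $K_1(r)\lesssim r^{-1}e^{-r/2}$ for $r>0$.

\subsection{Multilinear operators}
An $n$-linear operator, or its symbol, has \emph{size $A$ at scale $h$} if, on functions with the frequencies under consideration, it equals
\[
\int\prod_{j=1}^nf_j(s+y_j)\diff m(y),\qquad\text{where }\int\jp{y/h}^N\diff|m|\lesssim_NA\text{ for all }N.
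\]
Sizes multiply when symbols are multiplied. A symbol supported in $|\xi|\lesssim\la$ whose derivatives of order $j$ are $O(A\la^{-j})$ has size $A$ at scale $\la^{-1}$.

We write $\Av$ for any positive linear operator of size $1$. A weight $w$ is \emph{slowly varying at scale $h$} if $w(s+y)\lesssim\jp{y/h}^{4}w(s)$. Such a weight can be moved through an operator of scale at most $h$. In particular, weighted H\"older and Bernstein inequalities hold. We use this without further comment.

\subsection{Blocks and weights}
The dispersion relation and the group velocity are
\[
\omega(\xi)=\xi-\xi/\jp\xi,\qquad v(\xi)=\omega'(\xi)=1-\jp\xi^{-3}.
\]
For $|\xi|\approx\la$ we have $v\approx\la_-^2$, $1-v\approx\la_+^{-3}$, $|\xi v'|\approx\la_-^2\la_+^{-3}$, and $|\xi^jv^{(j)}|\lesssim\la_-^2\la_+^{-3}$ for $j\ge1$.

We work on one time interval $I\subset[T,8T]$ at a time, where $T=1,8,8^2,\dots$ is the left endpoint. Mixed norms $L^pL^q$ are taken over $I\times\R$, or over an indicated subset. Put $\la_*=T^{-1/3}$. A \emph{block} is a dyadic number $\la\ge\la_*$. We set $f_\la=P_\la f$ for $\la>\la_*$ and $f_{\la_*}=P_{\le\la_*}f$.

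Waves in the block $\la$ are expected near $s=tv(\la)$, in a region of length $\ell_\la$. Define
\begin{gather*}
\ell_\la=T\la_-^2\la_+^{-3},\qquad N_\la=T\la_-^3\ge1,\\
\rho_\la=\la_-^{-1}+\dist\big(s,tv([2^{-6}\la,2^6\la])\big),\qquad d_\la=\rho_\la+\ell_\la,\qquad\Omega_\la=\{\rho_\la\le c_0\ell_\la\}.
\end{gather*}
Here $c_0<1$ is so small that $s/t\in v([2^{-7}\la,2^7\la])$ on $\Omega_\la$. The sets $\Omega_\la$ therefore have bounded overlap. The local smoothing weight is
\[
e_\la=1+\Big(\frac{T\la_-^2}{T^{1/3}+|s|}\Big)^{2/5}+\Big(\frac{T\la_+^{-3}}{\la_-^{-1}+|s-t|}\Big)^{2/5}.
\]
Pointwise decay is measured by
\[
S=T^{-1/4}(T^{1/3}+|s|)^{-1/4}\jp{s/T}^{-1/4},\qquad \Sigma=T^{-1}+T^{-1/2}\big(T^{1/3}+\max(s,0)\big)^{-1/2}.
\]
All these weights are slowly varying at scale $\la_-^{-1}$.

\begin{lemma}\label{weights}
Let $\mu\le\la$ be blocks.
\begin{enumerate}
\item[(a)] $d_\mu\lesssim(\la_+/\mu_+)^3d_\la$, $\ d_\la\lesssim(\la_-/\mu_-)^2d_\mu$, and $(\ell_\mu/d_\mu)^{2/5}\lesssim(\mu_-/\la_-)^{4/5}e_\la$.
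\item[(b)] Outside $\Omega_\la$ we have $d_\la\approx\rho_\la$. On $\Omega_\la$ we have $d_\la\approx\ell_\la$, $e_\la\approx1$ and, if $\mu\le2^{-20}\la$,
\[
\rho_\mu\gtrsim T\la_-^2\mu_+^{-3},\qquad e_\mu\gtrsim(\la_+/\mu_+)^{4/5}.
\]
\item[(c)] $S^2\lesssim\Sigma\lesssim T^{-2/3}$, $\ \Sigma+d_\la S^4\lesssim\rho_\la/T$, and $S^2\lesssim(T\la_-)^{-1}\min(e_\la^2,N_\la^{1/15}e_\la)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_\la\approx T\la^2+|s|$ for $\la\le1$, and $d_\la\approx1+T\la^{-3}+|s-t|$ for $\la\ge1$. This gives (a).

On $\Omega_\la$ we have $s\approx T\la_-^2$ and $t-s\approx T\la_+^{-3}$, so $e_\la\approx1$. The bound on $\rho_\mu$ follows from $v(b)-v(a)\gtrsim b_-^2a_+^{-3}$ for $b\ge2a>0$. The bound on $e_\mu$ is trivial if $\la\le1$. If $\la>1$ and $\Omega_\la\ne\emptyset$, then $\la\le T^{1/3}$. So $\mu_-^{-1}+|s-t|$ is $O(T\la^{-3})$ if $\mu\ge1$, and $O(T\la^{-2})$ if $\mu<1$. This proves (b).

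The first estimate in (c) is clear. For the second, let $c$ be small. If $s\ge cT\la_-^2$, then $\Sigma\lesssim(T\la_-)^{-1}$ and $\ell_\la S^4\lesssim T^{-1}$. Otherwise $\rho_\la\gtrsim T\la_-^2\ge\max(T^{1/3},\ell_\la)$. For the third, note that $S^2\le(T\la_-)^{-1}b^{1/2}$, where $b=T\la_-^2/(T^{1/3}+|s|)\le N_\la^{2/3}$.
\end{proof}

\subsection{The weighted norm}
For $0\le\alpha\le1$ let
\[
L=e^{-it\omega(D)}se^{it\omega(D)}=s-tv(D),\qquad \Lambda=(\la_-^{-2}+L^2)^{1/2},\qquad\|f\|_{X_\la}=\|\Lambda^\alpha f\|_{L^2}.
\]
This is a weighted norm of the \emph{profile} $e^{it\omega(D)}f$. Multipliers of size $1$ at scale $\la_-^{-1}$ are bounded on $X_\la$.

\begin{lemma}\label{ell}
Let $J\subset[\la/C,C\la]$ be an interval and let $J'\subset(0,\infty)$ be its $c\la$-neighborhood. If $\hat f$ is supported where $|\xi|\in J$, then
\[
\big\|\big(\la_-^{-1}+\dist(s,tv(J'))\big)^\alpha f\big\|_{L^2}\lesssim_{c,C}\|f\|_{X_\la}\lesssim_C\|d_\la^\alpha f\|_{L^2}.
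\]
In particular $\|\rho_\la^\alpha f\|_{L^2}\lesssim\|f\|_{X_\la}$ if $J=[2^{-5}\la,2^5\la]$. If $\la\approx\la_*$, then $\|\rho_\la^\alpha f\|_{L^2}\approx\|f\|_{X_\la}\approx\|d_\la^\alpha f\|_{L^2}$ for all $f$ with frequencies $|\xi|\lesssim\la$.
\end{lemma}

\begin{proof}
By interpolation, applied to a smooth frequency cutoff, it suffices to take $\alpha=1$; compare \cite[Section 2]{IT1}. Let $\chi$ be a cutoff equal to $1$ on $\pm J$ and supported in the $c\la/2$-neighborhood of $\pm J$. For $s\notin tv(J')$ put $m=\chi(\xi)/(s-tv(\xi))$. Integration by parts gives
\[
2\pi f(s)=\int e^{is\xi}\big(m\,\widehat{Lf}+i\partial_\xi m\,\hat f\big)\diff\xi,\qquad|\partial_\xi^jm|\lesssim\la^{-j}\dist(s,tv(J'))^{-1}.
\]
Hence $\dist(s,tv(J'))|f|\lesssim\Av|Lf|+\la^{-1}\Av|f|$, which is the first inequality. The other statements follow from $L=(s-tv(\la))+t(v(\la)-v(D))$, since the last multiplier is $O(\ell_\la)$.
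\end{proof}

\section{The QGSW front equation in arclength}\label{s:eq}

\subsection{Equation of the tangent angle}
Identify the plane with $\mathbb C$, and let $z(t,s)$ parametrize the front by arclength. Write $z_s=e^{i\theta}$, $\ka=\theta_s$ and $\Delta_\zeta f(s)=f(s+\zeta)-f(s)$. Equation \eqref{front} says that the normal velocity of the front is that of
\[
\ub(s)=\frac1\pi\int K_0(|z(s')-z(s)|)\,z_s(s')\diff s'.
\]
Thus $z_t=\ub-(1+V)z_s$ for a real function $V$. We fix the parametrization by requiring that the fluid particle starting at $x=0$ be at $s=t$. Differentiating in $s$, we obtain
\begin{equation}\label{sys}
\theta_t+(1+V)\ka=\Im G,\qquad V_s=\Re G,\qquad V(t,t)=0,
\end{equation}
where
\[
G=e^{-i\theta}\ub_s=\frac1\pi\,\mathrm{p.v.}\!\int\sgn\zeta\,K_1(|\zeta||A|)\frac{\Re A}{|A|}e^{i\Delta_\zeta\theta}\diff\zeta,\qquad A=\int_0^1e^{i\Delta_{a\zeta}\theta}\diff a.
\]

\subsection{Expansion of the nonlinear term}
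The integrand extends holomorphically in the variables $(\Re A,\Im A,\Delta_\zeta\theta)$ to a fixed complex neighborhood of $(1,0,0)$. There it is $O(|\zeta|^{-1}e^{-|\zeta|/4})$, because $|K_1(z)|\le K_1(\Re z)$. Moreover, $G$ is conjugated when $\theta$ changes sign. For small $\|\theta\|_{L^\infty}$, Cauchy's estimates therefore give
\begin{equation}\label{Gn}
\Re G=\sum_{n\ge2\text{ even}}G_n,\qquad\Im G=\sum_{n\text{ odd}}G_n,\qquad G_n=\int_\R\int_{[0,1]^n}\prod_{j=1}^n\Delta_{a_j\zeta}\theta\ \diff m_{n,\zeta}(a)\diff\zeta.
\end{equation}
The measures $m_{n,\zeta}$ are real, symmetric and odd in $\zeta$, with mass at most $C^n|\zeta|^{-1}e^{-|\zeta|/4}$. The term $n=0$ vanishes by oddness, and $G_1=\jp D^{-1}\ka$.

We regard $G_n$ as an $n$-linear form in $\ka$. On frequencies $\jp\xi\approx\la_+$, the operator
\begin{equation}\label{diffsize}
\ka\mapsto\Delta_{a\zeta}\theta=\int_0^{a\zeta}\ka(s+y)\diff y\quad\text{has size }\min(|\zeta|,\la_+^{-1}\jp\zeta)\text{ at scale }\jp\zeta.
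\end{equation}
Let $G_{n,\la}=G_n(\sum_{\mu\le\la}\ka_\mu)-G_n(\sum_{\mu<\la}\ka_\mu)$. This function has frequencies $|\xi|\le2n\la$. It is a sum of $n$ terms, in each of which one argument is $\ka_\la$ and the others are partial sums.

By Proposition \ref{symb}, $G_2=\partial_sV_2$ for a bilinear form $V_2=V_2(\ka,\ka)$ with a rapidly decaying kernel. Put $V_4=V-V_2$, and let $\Cc$ be the symmetric trilinear form with $\Cc(\ka,\ka,\ka)=G_3-V_2\ka$. Then \eqref{sys} becomes
\begin{equation}\label{eq}
(\partial_t+i\omega(D))\theta=F:=\Cc(\ka,\ka,\ka)-V_4\ka+\sum_{n\ge5\text{ odd}}G_n,\qquad\partial_sV_4=\sum_{n\ge4\text{ even}}G_n.
\end{equation}

\section{Local solutions}\label{s:loc}

\begin{theorem}[Local solutions]\label{local}
There is $c_1>0$ with the following property. Let $\alpha>1/2$, $\ka(t_0)\in H^{1,\alpha}$ and $\|\theta(t_0)\|_{L^\infty}\le c_1$. Then \eqref{sys} has a solution with $\ka\in C([t_0,t_1];H^{1,\alpha})$, where $t_1-t_0>0$ depends only on $\|\ka(t_0)\|_{H^{1,\alpha}}$. If also $\ka(t_0)\in H^{r,a}$ with $r\ge1$ and $a\ge0$, then $\ka\in C([t_0,t_1];H^{r,a})$.

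The corresponding curve is the graph of a solution of \eqref{front}. Solutions of \eqref{front} with $\vp_x$ bounded and $\vp_{xx}\in L^\infty_tH^1$ are unique.
\end{theorem}

\begin{proof}
Use the blocks with $T=1$, and let $n\ge2$. In $G_{n,\la}$, estimate the factor containing $\ka_\la$ by \eqref{diffsize}, one other factor by $C|\zeta|^{1/2}\|\ka\|_{L^2}$, and the rest by $C\|\theta\|_{L^\infty}$. This gives
\[
|G_{n,\la}|\le C^n\|\theta\|_{L^\infty}^{n-2}\|\ka\|_{L^2}\la^{-1}\Av|\ka_\la|.
\]
Summing with the help of the frequency supports, we obtain, for $\|\theta\|_{L^\infty}\le2c_1$,
\begin{equation}\label{tame}
\|G\|_{H^{r+1,a}}\lesssim_{r,a}(1+\|\ka\|_{L^2})\|\ka\|_{H^{r,a}},\qquad r,a\ge0.
\end{equation}
The same argument shows that $\ka\mapsto G$ is Lipschitz from bounded sets of $H^{0,\alpha}$ to $H^{1,\alpha}$: when the difference is not the factor of highest frequency, it is the factor estimated in $L^2$. Since $H^{0,\alpha}\subset L^1$, the map $\ka\mapsto V\in W^{1,\infty}$ is Lipschitz as well.

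Keep $\theta(t,-\infty)$ fixed and solve successively the linear transport equations
\[
\partial_t\ka^{j+1}+\partial_s\big((1+V^j)\ka^{j+1}\big)=\partial_s\Im G^j.
\]
On a short interval, the usual energy estimates and \eqref{tame} show that the iterates are bounded in $H^{1,\alpha}$ and contract in $H^{0,\alpha}$. The condition $\|\theta^j\|_{L^\infty}\le2c_1$ is preserved, because $\partial_t\ka^j$ is bounded in $L^1$. Since \eqref{tame} is linear in the higher norm, the $H^{r,a}$ bounds hold on the same interval. The limit solves a linear transport equation whose source and velocity gradient are bounded in $H^{r,a}$ and $H^{r+1,a}$. Hence it is continuous with values in $H^{r,a}$.

Define $z$ by integrating $z_t=\ub-(1+V)e^{i\theta}$, with $\ub$ computed from $\theta$. Then $z_s=e^{i\theta}$ by \eqref{sys}. As $\theta$ is small, the curve is a graph, and it solves \eqref{front}.

Finally, let $w$ be the difference of two solutions $\vp^0,\vp^1$ with the same data. Then $w\in L^2$, because the right side of \eqref{front} is in $L^2$. With $\vp^a=(1-a)\vp^0+a\vp^1$, we have
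\[
w_t=\partial_x\int k\,\Delta_\zeta w\diff\zeta,\qquad k(x,\zeta)=\frac1\pi\int_0^1K_0\Big(\sqrt{\zeta^2+(\Delta_\zeta\vp^a)^2}\Big)\diff a=k(x+\zeta,-\zeta).
\]
By this symmetry, $\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2=-\frac12\iint k_x(\Delta_\zeta w)^2$. Since $|k_x|\lesssim|\zeta|K_1(|\zeta|)$, Gronwall's inequality gives $w=0$.
\end{proof}

We have $\ka=\vp_{xx}(1+\vp_x^2)^{-3/2}$ and $\mathrm ds=(1+\vp_x^2)^{1/2}\mathrm dx$. By the standard product and composition estimates, membership, continuity and smallness in $H^{r,a}$, $r\ge1$, pass between $\vp_{xx}$ and $\ka$.

\section{Global solutions for small localized curvature}\label{s:glo}

\begin{theorem}\label{main}
Let $\alpha>1/2$ and $\sigma>1$. There are $\bar\ve,\gamma>0$ such that, if
\begin{equation}\label{data}
|\vp_0'(0)|+\|\vp_0''\|_{H^{\sigma,\alpha}}\le\ve_0\le\bar\ve,
\end{equation}
then \eqref{front} has a unique global solution with $\vp_x$ bounded and $\vp_{xx}\in C([1,\infty);H^{\sigma,\alpha})$. Its tangent angle and curvature satisfy, for all $t\ge1$ and all dyadic $\la$,
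\begin{gather}
\|\theta(t)\|_{L^\infty}+\|\ka(t)\|_Z\lesssim\ve_0,\qquad\text{where }\|f\|_Z=\|\jp\xi^{1+\gamma}\hat f\|_{L^\infty},\label{m1}\\
\|P_\la\theta(t)\|_{L^\infty}\lesssim\ve_0(1+t\la_-^3)^{-1/2}\la_+^{-\gamma},\label{m2}\\
|\ka(t,s)|\lesssim\ve_0t^{-1/4}(t^{1/3}+|s|)^{-1/4}+\ve_0t^{-1/6}\jp{s-t}^{-1/3}.\label{m3}
\end{gather}
If in addition $\vp_0''\in H^r$ for some $r\ge1$, not necessarily with small norm, then
\begin{equation}\label{m4}
\|\ka(t)\|_{H^r}\lesssim_r(\ve_0+\|\ka(1)\|_{H^r})\,t^{C_r\ve_0^2}.
\end{equation}
\end{theorem}

\begin{theorem}[Asymptotics]\label{asym}
In Theorem \ref{main}, $|\hat\ka(t,\xi)|$ has a limit as $t\to\infty$ for every $\xi$. Moreover, locally uniformly in $y$,
\[
\theta(t,t^{1/3}y)\to\Theta(y),\qquad t^{1/3}\ka(t,t^{1/3}y)\to k(y)=\Theta'(y),
\]
where
\begin{equation}\label{P2}
k''+\tfrac23yk+\tfrac12k^3=0,\qquad\Theta(\pm\infty)=\arctan\vp_0'(\pm\infty).
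\end{equation}
The limit depends only on the two slopes $\vp_0'(\pm\infty)$.
\end{theorem}

\begin{proposition}[Optimality]\label{sharp}
If $\sigma<1$ or $\alpha\le1/2$, then there is no $\bar\ve>0$ for which \eqref{data} implies \eqref{m2}, even for Schwartz data and with $\gamma=0$.
\end{proposition}

Higher norms propagate by Theorem \ref{local}. In proving Theorems \ref{main} and \ref{asym} we may therefore decrease $\sigma$ and $\alpha$, and assume
\begin{equation}\label{par}
\sigma=1+2\gamma,\qquad\alpha=\tfrac12+5\delta,\qquad0<\gamma\le\tfrac1{40},\qquad0<\delta\le\tfrac\gamma{200}.
\end{equation}
Implicit constants may depend on $\gamma$ and $\delta$. The expected size of the weighted norm is
\[
M_\la=\la_+^{-\sigma}(T^2\la_-)^\delta=\la_+^{-\sigma}\la_-^{-5\delta}N_\la^{2\delta}.
\]

\begin{proposition}[Bootstrap]\label{boot}
Assume \eqref{data}, and let $\ve_0\le\ve\le\ve_0^{2/3}$. Suppose that a solution on $[1,t^*]$ satisfies, on every interval $I=[T,8T]\cap[1,t^*]$ and for every block $\la$,
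\begin{equation}\label{BA}
\|\ka_\la\|_{L^\infty X_\la}+T^{-1/2}\|e_\la\rho_\la^\alpha\ka_\la\|_{L^2L^2}\le\ve M_\la,\qquad\|\ka\|_{L^\infty Z}+\|\theta\|_{L^\infty L^\infty}\le\ve.
\end{equation}
Then \eqref{BA} holds with $C\ve_0$ in place of $\ve$.
\end{proposition}

The proposition is a consequence of the next four lemmas, in which \eqref{BA} is assumed. Introduce the majorants
\[
a_\la(s)=\la_+^{-1}\sup_y\jp y^{-10}\big(|\ka_\la|+\la^{-1}|\partial_s\ka_\la|\big)(s+y).
\]

\begin{lemma}[Pointwise decay]\label{Ldecay}
The $X_\la$ and $Z$ bounds in \eqref{BA} alone imply
\begin{equation}\label{pw}
a_\la\lesssim\ve\la_+^{-\gamma}(T\la_-)^{-1/2}(\ell_\la/d_\la)^{1/2}.
\end{equation}
\end{lemma}

\begin{lemma}[Weighted energy estimate]\label{Lenergy}
$\|\ka_\la\|_{L^\infty X_\la}\lesssim\ve_0M_\la$ and $\|P_{\le\la_*}\theta\|_{L^\infty L^\infty}\lesssim\ve_0$.
\end{lemma}

\begin{lemma}[Local smoothing]\label{Lsmooth}
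$\|e_\la\rho_\la^\alpha\ka_\la\|_{L^2L^2}\lesssim\ve_0T^{1/2}M_\la$.
\end{lemma}

\begin{lemma}[$Z$-norm estimate]\label{LZ}
$\|\ka\|_{L^\infty Z}\lesssim\ve_0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{boot} and Theorem \ref{main}]
By Lemmas \ref{Lenergy} and \ref{LZ}, \eqref{pw} holds with $\ve_0$ in place of $\ve$. Thus $\|P_\la\theta\|_{L^\infty}\lesssim\ve_0N_\la^{-1/2}\la_+^{-\gamma}$ for $\la>\la_*$. This is summable, so $\|\theta\|_{L^\infty}\lesssim\ve_0$. Together with Lemma \ref{Lsmooth}, this proves the proposition.

The normalized quantities in \eqref{BA} are $O(\ve_0)$ when $t^*=1$. They are continuous in $t^*$, except that they may increase by a bounded factor when a new interval begins. They also control $\|\ka\|_{H^{1,\alpha}}$ on bounded time intervals. A continuity argument with $\ve=\ve_0^{2/3}$ and Theorem \ref{local} now give a global solution satisfying \eqref{BA} with $\ve=C\ve_0$. This proves \eqref{m1} and \eqref{m2}. Summing $\la_+a_\la$ over $\la\le1$ and over $\la>1$ gives the two terms in \eqref{m3}. The bound \eqref{m4} is proved in Section \ref{s:sob}.
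\end{proof}

\section{Dispersive estimates}\label{s:dis}

\begin{lemma}[Linear dispersive estimate]\label{lin}
Let $\chi\in C_c^\infty(\R\setminus\{0\})$ and $\tau=\ell_\la/\la=T\la_-\la_+^{-4}$. Then
\[
\|\chi(D/\la)e^{-it\omega(D)}h\|_{L^\infty}\lesssim\tau^{-1/2}\big(\|\hat h\|_{L^\infty}+\tau^{-5\delta/2}\||s|^\alpha h\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
The phase $\phi=s\xi-t\omega(\xi)$ satisfies $|\phi''|\approx\tau$ on each of the two intervals $|\xi|\approx\la$. So $|\phi'|\gtrsim\tau|\xi-\xi_0|$, where $\xi_0$ minimizes $|\phi'|$ on that interval. Integrating by parts for $|\xi-\xi_0|>\tau^{-1/2}$, we get
\[
\Big|\int e^{i\phi}\chi(\xi/\la)b(\xi)\diff\xi\Big|\lesssim\tau^{-1/2}\|b\|_{L^\infty}+\tau^{-3/4}\|b'\|_{L^2}.
\]
Apply this to the Fourier transform of $h_1=\psi(s/\sqrt\tau)h$. We have $\|\hat h_1\|_{L^\infty}\lesssim\|\hat h\|_{L^\infty}$ and $\|sh_1\|_{L^2}\lesssim\tau^{(1-\alpha)/2}\||s|^\alpha h\|_{L^2}$. The case $b=1$ bounds the contribution of $h-h_1$ by $\tau^{-1/2}\|h-h_1\|_{L^1}$, and $\|h-h_1\|_{L^1}\lesssim\tau^{-5\delta/2}\||s|^\alpha h\|_{L^2}$.
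\end{proof}

\begin{proof}[Proof of Lemma \ref{Ldecay}]
We have $\tau^{-5\delta/2}M_\la=N_\la^{-\delta/2}\la_+^{10\delta-\sigma}\le\la_+^{-1-\gamma}$. So Lemma \ref{lin} gives
\begin{equation}\label{sup}
\|\ka_\la\|_{L^\infty}\lesssim\ve\la_+^{1-\gamma}(T\la_-)^{-1/2}.
\end{equation}
For $\la=\la_*$ this follows directly from the $Z$ bound. This proves \eqref{pw} on $\Omega_\la$. Outside $\Omega_\la$, use Bernstein's inequality $\rho_\la^\alpha a_\la\lesssim\la^{1/2}\la_+^{-1}\|\rho_\la^\alpha\ka_\la\|_{L^2}$, Lemma \ref{ell}, and the identity
\begin{equation}\label{id}
\la^{1/2}\la_+^{-1}M_\la\ell_\la^{-\alpha}=(T\la_-)^{-1/2}N_\la^{-3\delta}\la_+^{15\delta-2\gamma}.\qedhere
\end{equation}
\end{proof}

The next lemma collects the consequences of \eqref{BA} that enter the multilinear estimates.

\begin{lemma}\label{cons}
Let $Q=\ve S\sum_\la\la_-a_\la$. Then
\begin{gather}
\sum_\mu\mu_+^{\gamma/2}a_\mu\lesssim\ve S,\qquad\sum_{\mu\le\la}\mu_+^{\gamma/2}\|a_\mu/e_\la\|_{L^\infty L^\infty}\lesssim\ve(T\la_-)^{-1/2},\label{c1}\\
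\|e_\la a_\la\|_{L^2L^\infty}\lesssim\ve\la_+^{-\gamma}\la_-^{-1/2},\qquad\|Q\|_{L^1L^\infty}\lesssim\ve^2.\label{c2}
\end{gather}
If $\mu\le2^{-20}\la$, then for averages at scale $1$,
\begin{align}
\mu_+^{-1}\|d_\la^\alpha\Av|\ka_\mu|\|_{L^2L^2(\Omega_\la)}&\lesssim\ve T^{1/2}\la_+^{-1}M_\la(\mu_-/\la_-)^\delta(\mu_+/\la_+)^{1/4},\label{c3}\\
\|a_\mu\|_{L^2L^\infty(\Omega_\la)}&\lesssim\ve\mu_+^{-\gamma}\la_-^{-1/2}(\mu_-/\la_-)^{1/2}(\mu_+/\la_+)^{4/5}.\label{c4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{pw}, $a_\mu\lesssim\ve\mu^{1/2}(T\mu^2+|s|)^{-1/2}$ for $\mu\le1$, and $a_\mu\lesssim\ve\mu^{-\gamma}(T+|s|)^{-1/2}$ for $\mu\ge1$. Summing gives the first bound in \eqref{c1}. Lemma \ref{weights}(a) gives $a_\mu\lesssim\ve\mu_+^{-\gamma}(\mu_-/\la_-)^{3/10}(T\la_-)^{-1/2}e_\la$, and hence the second.

Bernstein's inequality with the weight $e_\la\rho_\la^\alpha$, together with \eqref{BA} and \eqref{id}, gives
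\begin{equation}\label{c5}
\|e_\la(d_\la/\ell_\la)^{1/2}a_\la\|_{L^2L^\infty(\Omega_\la^c)}\lesssim\ve\la_+^{-\gamma}\la_-^{-1/2}N_\la^{-3\delta}.
\end{equation}
With \eqref{pw} on $\Omega_\la$, this proves the first bound in \eqref{c2}. Next, recall that $S\lesssim(T\la_-)^{-1/2}e_\la$. Outside $\Omega_\la$, the $\la$-th term of $Q$ has $L^1L^\infty$ norm $O(\ve^2\la_+^{-\gamma}N_\la^{-3\delta})$, which is summable. On $\Omega_\la$ it is $O(\ve^2/T)$, and these sets have bounded overlap. This proves the second bound.

By Lemma \ref{weights}(b), on $\Omega_\la$ we have $d_\la^\alpha\lesssim(\mu_+/\la_+)^{3\alpha+4/5}e_\mu\rho_\mu^\alpha$. Since $3\alpha+\frac45-1-\sigma\ge\frac14$, \eqref{c3} follows from \eqref{BA}. Finally, $\Omega_\la$ is disjoint from $\Omega_\mu$, and $\ell_\mu/d_\mu\lesssim(\mu_-/\la_-)^2$ on it. So \eqref{c4} follows from \eqref{c5}.
\end{proof}

By \eqref{diffsize} and \eqref{c1}, the difference $\Delta_{a\zeta}\theta$ formed from any partial sum of the blocks is $O(\ve S|\zeta|^{\gamma/2}\jp\zeta^{11})$. It is also $O(\ve)$ by \eqref{BA}. Using the first bound for at most four factors in \eqref{Gn}, we find
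\begin{equation}\label{high}
|G_{n,\la}|\le(C\ve)^{n-1}S^{\min(n-1,4)}\la_+^{-1}\Av|\ka_\la|,\qquad n\ge4,
\end{equation}
with an average at scale $1$. Proposition \ref{symb} gives $|V_2|\lesssim\ve^2S^2$, so $V_4(t,t)=-V_2(t,t)=O(\ve^2/T)$. Consequently
\begin{equation}\label{V4}
|\partial_sV_4|\lesssim\ve^4S^4,\qquad|V_4|\lesssim\frac{\ve^2}T\log\Big(2+\frac T{T^{1/3}+\max(s,0)}\Big)\lesssim\ve^2\Sigma.
\end{equation}

\section{Weighted energy estimate}\label{s:we}

In this section we prove Lemmas \ref{Lenergy} and \ref{Lsmooth}.

\subsection{Decomposition of the nonlinearity}\label{s:dec}
Fix a block $\la$, and let $\tilde P=P_{\le4\la}-P_{\le\la/8}$. A \emph{transport operator} is a sum of at most three operators $w\mapsto\tilde P(W\,\Gamma*\tilde Pw)$. Here $W(t,s)$ is real, $\Gamma(y)$ is real and odd, and
\begin{equation}\label{tr}
\int(\la^{-1}+|y|)\jp{\la_-y}^N|\Gamma|\diff y\lesssim_N1,\qquad|W|\lesssim\ve^2\Sigma,\qquad d_\la|W_s|\lesssim\qf(t)\rho_\la,
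\end{equation}
where
\[
\qf(t)=\|Q(t)\|_{L^\infty}+\ve^2/T,\qquad\int_I\qf\diff t\lesssim\ve^2.
\]

\begin{proposition}\label{dec}
We have
\begin{equation}\label{deceq}
(\partial_t+i\omega(D))\ka_\la=\Ac\ka_\la+\Rc+\Hc+f,\qquad\|d_\la^\alpha f\|_{L^1L^2}\lesssim\ve^3M_\la,
\end{equation}
with the following properties.
\begin{itemize}
\item $\Ac$ is a transport operator, and $\Ac=0$ if $\la<2^{30}\la_*$.
\item $\Rc$ and $\Hc$ are sums of boundedly many terms $\partial_sP_\la\Cc(f_1,f_2,f_3)$. Each $f_j$ is a smooth frequency localization of a block of $\ka$ to an interval. The input frequencies satisfy $|\xi_j|\in[\la/8,4\la]$, and their absolute values agree to within one percent. They have mixed signs in $\Rc$ and equal signs in $\Hc$.
\item $\Rc=\Hc=0$ unless $\la_-\ell_\la\ge2^{90}$.
\end{itemize}
For the lowest block, moreover,
\begin{equation}\label{lowest}
\|d_{\la_*}^\alpha P_{\le\la_*}F\|_{L^1L^2}\lesssim\ve^3\la_*^{-1-5\delta}.
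\end{equation}
\end{proposition}

\begin{proof}
Call a function $F'$ \emph{$\la$-negligible} if
\[
\|d_\la^\alpha F'\|_{L^1L^2}\lesssim\ve^3\la^{-1}M_\la=\ve^3T^{2\delta}\la_-^{\delta-1}\la_+^{-1-\sigma}.
\]
Then $\partial_sF'_\la$ can be included in $f$. By Lemma \ref{weights}(a) and $1+\sigma-3\alpha\ge\frac14$, a $\la_1$-negligible function with $\la_1\gtrsim\la$ is $\la$-negligible, with the summable gain $(\la/\la_1)^{1/4}$.

Decompose the cubic term into blocks $\la_1\ge\la_2\ge\la_3$. By Proposition \ref{symb},
\begin{equation}\label{cub}
|\Cc(\ka_{\la_1},\ka_{\la_2},\ka_{\la_3})|\lesssim\frac{\la_{1+}}{\la_{2+}}\log(2+\la_3)\,a_{\la_1}a_{\la_2}a_{\la_3},
\end{equation}
and any one factor $a_{\la_j}$ may be replaced by $\la_{j+}^{-1}\Av|\ka_{\la_j}|$. The form $\Cc'$ defined in that proposition obeys the same bound without $\la_{1+}/\la_{2+}$. The logarithm will always be absorbed by a factor $\la_{j+}^{-\gamma/2}$.

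\smallskip\noindent{\bf 1. Two large frequencies.}
Suppose $\la_2>2^{-30}\la$. The term contributes to the block $\la$ only if $\la_1\approx\la_2$ and $\la_1\gtrsim\la$. It is therefore enough to show that it is $\la_1$-negligible. On any set where $d_{\la_1}\lesssim\rho_{\la_1}$, \eqref{c1} bounds the relevant norm, summed over $\la_3$, by
\[
\la_{1+}^{-1}\|e_{\la_1}\rho_{\la_1}^\alpha\ka_{\la_1}\|_{L^1L^2}\cdot\ve^2(T\la_{1-})^{-1}\lesssim\ve^3\la_1^{-1}M_{\la_1}.
\]
This settles the complement of $\Omega_{\la_1}$. It settles the whole line if $\la_{1-}\ell_{\la_1}\le2^{110}$. On $\Omega_{\la_1}$, for $\la_3\le2^{-20}\la_1$, use \eqref{c3} for the lowest factor and \eqref{pw} for the other two. The sum over $\la_3$ is again $O(\ve^3\la_1^{-1}M_{\la_1})$.

There remain the terms with $\la_3>2^{-20}\la_1$ and $\la_{1-}\ell_{\la_1}>2^{110}$. Split each factor into boundedly many pieces with frequencies in intervals of length $c\la_1$, where $c$ is small. Suppose that two of the intervals of absolute frequencies are at distance at least $c\la_1$. Then the two corresponding weights in Lemma \ref{ell}, taken with $c/4$ in place of $c$, have sum $\gtrsim d_{\la_1}$. At each point we put the factor with the larger weight in $L^2$, and the other two in $L^\infty$. This shows that the term is $\la_1$-negligible. Otherwise all the absolute frequencies agree to within one percent. The output is then close to one or three times their common size, and the term belongs to $\Rc$ or $\Hc$.

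\smallskip\noindent{\bf 2. One large frequency.}
Put
\[
\tilde\ka=\sum_{\la/4\le\mu\le4\la}\ka_\mu,\qquad u=\sum_{\mu\le2^{-30}\la}\ka_\mu,\qquad u_0=\sum_{\mu\le2^{-30}\la_-}\ka_\mu.
\]
The remaining cubic contribution is $3\Cc(\tilde\ka,u,u)$. It is absent if $\la<2^{30}\la_*$. On $\Omega_\la$, apply \eqref{pw}, \eqref{c3} and \eqref{c4} to the three factors in \eqref{cub}, in this order. After summing over $\la_3\le\la_2$, the weighted $L^1L^2$ norm is at most a constant times
\[
\ve^3\la^{-1}M_\la\sum_{\la_2\le\la}(\la_{2-}/\la_-)^\delta(\la_{2+}/\la_+)^{-1+1/4+4/5}\lesssim\ve^3\la^{-1}M_\la.
\]
We may therefore multiply the term by the Lipschitz cutoff $\chi=1-\psi(2\rho_\la/(c_0\ell_\la))$. It equals $1$ outside $\Omega_\la$ and satisfies $|\chi_s|\lesssim d_\la^{-1}$. On its support, $d_\la\approx\rho_\la$.

Now write $3\Cc(\tilde\ka,u,u)=-V_2(u,u)\tilde\ka+\Cc'(\tilde\ka,u,u)$, and note that $\|\rho_\la^\alpha\tilde\ka\|_{L^2}\lesssim\ve M_\la$ by Lemma \ref{ell}. The terms of $\Cc'(\tilde\ka,u,u)-\Cc'(\tilde\ka,u_0,u_0)$ have $\la_2\gtrsim\la_-$. By \eqref{c1} and \eqref{c2},
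\begin{equation}\label{pair}
\sum_{\la_2\gtrsim\la_-}\ \sum_{\la_3\le\la_2}\log(2+\la_3)\|a_{\la_2}a_{\la_3}\|_{L^1L^\infty}\lesssim\ve^2\la_-^{-1}.
\end{equation}
So these terms are negligible on the support of $\chi$.

Let $g(\xi)$ be the symbol of $\Cc'$ at $(\xi,0,0)$. It is real and even, and has size $\la_+^{-1}$ at scale $1$. In the kernel representation of $\Cc'$, replace both factors $u_0(s+y_j)$ by $u_0(s)$. This gives
\[
|\Cc'(\tilde\ka,u_0,u_0)-u_0^2\,g(D)\tilde\ka|\lesssim Q\la_+^{-1}\Av|\tilde\ka|.
\]
By \eqref{c2}, up to negligible terms,
\begin{equation}\label{HLL}
3\Cc(\tilde\ka,u,u)=-\chi V_2(u,u)\tilde\ka+\chi u_0^2\,g(D)\tilde\ka.
\end{equation}
The functions $V_2(u,u)$ and $u_0^2$ are $O(\ve^2S^2)$, and their derivatives are $O(Q)$. By Lemma \ref{weights}(c), both coefficients in \eqref{HLL} satisfy \eqref{tr}.

\smallskip\noindent{\bf 3. Higher-degree terms.}
Lemma \ref{weights}(c) gives $(d_\mu/\rho_\mu)^\alpha S^4\lesssim T^{-1-(1-\alpha)/3}$. If $\mu\gtrsim\la/n$, it follows from Lemma \ref{weights}(a) that
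\begin{equation}\label{quint}
\mu_+^{-1}\|d_\la^\alpha S^4\Av|\ka_\mu|\|_{L^1L^2}\lesssim\ve n^2T^{-1/7}(1+\mu_+/\la_+)^{3\alpha}\mu_+^{-1-\sigma}.
\end{equation}
For $\nu\ge\la$, the sum of the right side over the blocks $\mu\gtrsim\nu/n$ is $O(\ve n^C\la_+^{-1-\sigma}(\la_+/\nu_+)^{1/4})$. Here $T^{-1/7}$ absorbs the number of blocks below $1$. Taking $\nu=\la$ and using \eqref{high}, we see that the contribution of $\sum_{n\ge5}G_n$ is negligible.

In $V_4(\ka-\tilde\ka)$, the block $\ka_\mu$ contributes only through the frequencies of $V_4$ of size $\nu=\max(\la,\mu)$. This part of $V_4$ is obtained by applying a multiplier of size $\nu^{-1}$, at scale $\nu^{-1}$, to the terms $G_{n,\mu'}$ with $n\ge4$ and $\mu'\gtrsim\nu/n$. Also $\sum_{\mu\le\nu}|\ka_\mu|\lesssim\ve\nu_+S$. Thus \eqref{high} and \eqref{quint} apply again, with an extra factor $\nu_-^{-1}$. The sum over $\nu\ge\la$ is $O(\ve^5\la_-^{-1}\la_+^{-1-\sigma})$, which is negligible.

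If $\la<2^{30}\la_*$, then $V_4\tilde\ka$ is negligible too, since $|V_4|\lesssim\ve^2T^{-2/3}$. This proves \eqref{lowest}. Otherwise we keep $-V_4\tilde\ka$. The coefficient $V_4$ satisfies \eqref{tr}, by \eqref{V4} and Lemma \ref{weights}(c).

\smallskip\noindent{\bf 4. The transport operator.}
The three terms that we kept have the form $Wb(D)\tilde\ka$, with $b=1$ or $b=g$. Let $\Gamma$ be the kernel of $\partial_s\tilde Pb(D)$, which satisfies \eqref{tr}. Then
\[
\partial_sP_\la(Wb(D)\tilde\ka)=\tilde P(W\,\Gamma*\ka_\la)+\tilde P[\partial_sP_\la,W]b(D)\tilde\ka.
\]
The last term is $O(\qf\rho_\la d_\la^{-1}\Av|\tilde\ka|)$, so it can be included in $f$.
\end{proof}

The trilinear operators in $\Rc$ and $\Hc$ have size $\la\la_+^{-3}\log(2+\la)$ at scale $\la_-^{-1}$. The product of this size with the square of the bound \eqref{sup} is $O(\ve^2/T)$. In particular,
\begin{equation}\label{RH}
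\|\rho_\la^\alpha\Rc\|_{L^1L^2}+\|\rho_\la^\alpha\Hc\|_{L^1L^2}\lesssim\ve^3M_\la.
\end{equation}

\subsection{The transport term}
We claim that
\begin{equation}\label{Aest}
\Re\jp{\Ac w,w}_{X_\la}\lesssim\qf(t)\|w\|_{X_\la}^2.
\end{equation}
Since $\Gamma$ is odd, the symmetric part of $W\Gamma*$ has kernel $\frac12(W(s)-W(s'))\Gamma(s-s')$. Hence $|\Re\jp{\Ac w,w}_{L^2}|\lesssim\qf\|w\|_{L^2}^2$.

Next consider $[L,\Ac]$. Commuting $s$ with $\tilde P$ or with $\Gamma*$ cancels the derivative in $\Gamma$, and leaves the coefficient $|W|\lesssim\ve^2\rho_\la/T$. In $t[v(D),W]$, the projections on both sides allow us to replace $tv$ by $t(v-v(\la))$ cut off to $|\xi|\approx\la$. This multiplier has size $\ell_\la$ at scale $\la^{-1}$. So this commutator also cancels the derivative, and leaves the coefficient $\ell_\la\qf\rho_\la/d_\la\le\qf\rho_\la$. By Lemma \ref{ell} with $\alpha=1$, we get $\|[L,\Ac]w\|_{L^2}\lesssim\qf\|\Lambda w\|_{L^2}$.

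We have proved \eqref{Aest} for $\alpha=0$ and $\alpha=1$. At a fixed time, $\Ac$ is bounded on both spaces. Thus $e^{h\Ac}$ has norm at most $e^{C\qf h}$ on both, for $h\ge0$. Complex interpolation gives the same bound on $X_\la$, and differentiation at $h=0$ gives \eqref{Aest}.

\subsection{The resonant term}
We claim that
\begin{equation}\label{Rest}
\|\Rc\|_{X_\la}\lesssim\ve^3T^{-1}M_\la.
\end{equation}
Consider one term $\Rc(f_1,f_2,f_3)$ with $\xi_1\xi_2<0$, and include slightly larger frequency cutoffs in its symbol. By Lemma \ref{quot}(a), $v(\xi_1+\xi_2+\xi_3)-v(\xi_3)=b\,(v(\xi_1)-v(\xi_2))$, where $b$ has size $1$. Let $\Rc^b$ be the operator whose symbol is multiplied by $b$. Then
\[
L\Rc(f_1,f_2,f_3)=\Rc(f_1,f_2,Lf_3)+\Rc^b(Lf_1,f_2,f_3)-\Rc^b(f_1,Lf_2,f_3)+\Rc'(f_1,f_2,f_3).
\]
The terms containing $t$ cancel. The remainder $\Rc'$ is formed from first moments of the kernels, so its size is $\la_-^{-1}$ times that of $\Rc$.

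For $R\ge\la_-^{-1}$, let $f_j^R$ be $\psi(L/R)f_j$, followed by a frequency cutoff equal to $1$ on the support of $\hat f_j$. Multiplying a profile by $\psi(s/R)$ is bounded in both norms of Lemma \ref{lin}. So $f_j^R$ satisfies \eqref{sup}, uniformly in $R$. Estimate $\Rc(f_1,f_2,f_3)-\Rc(f_1^R,f_2^R,f_3^R)$ in $L^2$, and $R^{-1}\Lambda\Rc(f_1^R,f_2^R,f_3^R)$ by the identity above. This gives
\[
\|\min(1,\Lambda/R)\Rc(f_1,f_2,f_3)\|_{L^2}\lesssim\frac{\ve^2}T\sum_j\|\min(1,\Lambda/R)f_j\|_{L^2}.
\]
For $R<\la_-^{-1}$ the same inequality is just the $L^2$ bound. Squaring it and integrating against $R^{2\alpha-1}\mathrm dR$ proves \eqref{Rest}.

\subsection{The third harmonic}
Let $B$ be obtained from $\Hc$ by dividing each symbol by $i(\omega(\xi_1+\xi_2+\xi_3)-\sum\omega(\xi_j))$. Then $f'=(\partial_t+i\omega(D))B-\Hc$ consists of the terms in which $\partial_t+i\omega(D)$ falls on one argument of $B$. We claim that
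\begin{equation}\label{Best}
\|d_\la^\alpha B\|_{L^\infty L^2}+\|d_\la^\alpha f'\|_{L^1L^2}+\|d_\la^\alpha\Ac B\|_{L^1L^2}\lesssim\ve^3M_\la.
\end{equation}
We may assume $\la_-\ell_\la\ge2^{90}$, so that $d_\la\lesssim\la_-\ell_\la\rho_\la$. A transport operator has norm $O(\ve^2\la T^{-2/3})$ on $L^2$ with the weight $d_\la^\alpha$. By \eqref{deceq} and \eqref{RH}, for $\mu\approx\la$,
\[
\|d_\la^\alpha(\partial_t+i\omega(D))\ka_\mu\|_{L^1L^2}\lesssim\ve^3\la T^{1/3}(\la_-\ell_\la)^\alpha M_\la.
\]
By Lemma \ref{quot}(b), putting two arguments of $B$ in $L^\infty$ produces the factor $\ve^2N_\la^{-1}$. Hence the left side of \eqref{Best} is at most a constant times $\ve^3M_\la$ multiplied by
\[
\la T^{1/3}N_\la^{-1}(\la_-\ell_\la)^\alpha=\la_+^{1-3\alpha}N_\la^{\alpha-2/3}\le1.
\]

\subsection{Proof of Lemma \ref{Lenergy}}
Let $\la>\la_*$. The function $w=\ka_\la-B$ solves
\[
(\partial_t+i\omega(D))w=\Ac w+\Ac B+\Rc+f-f',
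\]
and every term has frequencies $|\xi|\approx\la$. The linear flow preserves the $X_\la$ norm. So \eqref{Aest}, \eqref{Rest}, \eqref{Best} and Lemma \ref{ell} give
\begin{equation}\label{incr}
\|\ka_\la(t)\|_{X_\la}\le\|\ka_\la(T)\|_{X_\la}+C\ve^3M_\la,\qquad t\in I.
\end{equation}

Next fix a dyadic $\la\le1$. On each interval with $\la\le\la_*$, \eqref{lowest} gives
\[
\|\partial_sP_{\le\la}F\|_{L^1X_\la}\lesssim\la(\la_*/\la)^\alpha\|P_{\le\la_*}F\|_{L^1X_{\la_*}}\lesssim\ve^3(\la/\la_*)^{1/2}\la^{-5\delta}.
\]
Split the initial profile at $|s|=\la^{-1}$. Using the $L^1$ norm of the inner part and the weighted norm of the outer part, we get $\|P_{\le\la}\ka(1)\|_{X_\la}\lesssim\ve_0\la^{-5\delta}$. Summing over the intervals, we conclude that
\[
\|P_{\le\la}\ka(t)\|_{X_\la}\lesssim\ve_0\la^{-5\delta}\qquad\text{for }t\le8\la^{-3}.
\]
This is the required bound for the lowest block. It also bounds $P_\la\ka=P_{\le\la}\ka-P_{\le\la/2}\ka$ at $t=8\la^{-3}$, after which \eqref{incr} applies. For $\la>1$, \eqref{incr} applies from $t=1$, where $\|\ka_\la\|_{X_\la}\lesssim\ve_0\la^{-\sigma}$. Since $M_\la$ grows geometrically with $T$, summing \eqref{incr} proves $\|\ka_\la\|_{X_\la}\lesssim\ve_0M_\la$.

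Finally, \eqref{lowest} on the current and all earlier intervals implies
\begin{equation}\label{lowF}
\int_1^t\|P_{\le\la_*}F\|_{L^2}\diff t'\lesssim\ve^3T^{1/6},\qquad t\in I.
\end{equation}
The multipliers $P_{\le2\la_*}e^{-it'\omega(D)}$ with $|t'|\le8T$ have size $1$. Duhamel's formula for \eqref{eq} and Bernstein's inequality therefore give $\|P_{\le\la_*}\theta\|_{L^\infty}\lesssim\ve_0+\ve^3\la_*^{1/2}T^{1/6}\lesssim\ve_0$.\qed

\subsection{Proof of Lemma \ref{Lsmooth}}
Write $w=\ka_\la$. We already know that $\|\rho_\la^\alpha w\|_{L^\infty L^2}\lesssim\ve_0M_\la$. The two nonconstant terms of $e_\la$ have the form $(r_1/(r_0+|y|))^{2/5}$ with $y=s-ct$, where
\[
(c,r_0,r_1)=(0,T^{1/3},T\la_-^2)\qquad\text{or}\qquad(c,r_0,r_1)=(1,\la_-^{-1},T\la_+^{-3}).
\]
We may assume $r_1\gg r_0$. Choose a small $c_2>0$ such that $\rho_\la\approx r_1$ for $|y|\le2c_2r_1$. Choose a Lipschitz function $\phi(y)$ supported in that set, with $|\phi|\lesssim r_1$, such that
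\[
\phi'=\Big(\frac{r_1}{r_0+|y|}\Big)^{4/5}\ \text{ for }|y|\le c_2r_1,\qquad|\phi'|\lesssim1\ \text{ elsewhere}.
\]
It suffices to prove
\begin{equation}\label{LS}
\Big|\int_I\int\phi'w^2\diff s\diff t\Big|\lesssim Tr_1^{-2\alpha}\ve_0^2M_\la^2.
\end{equation}

Let $\Mc$ be the symmetric bilinear form whose symbol is
\[
\frac{\xi_1+\xi_2}{\omega(\xi_1)+\omega(\xi_2)-c(\xi_1+\xi_2)},
\]
multiplied by even cutoffs equal to $1$ on the support of $\hat w$. By Lemma \ref{quot}(c), it has size $T/r_1$ at scale $\la^{-1}$. Hence
\begin{equation}\label{Mb}
\Big|\int\phi\,\Mc(f_1,f_2)\diff s\Big|\lesssim Tr_1^{-2\alpha}\|\rho_\la^\alpha f_1\|_{L^2}\|\rho_\la^\alpha f_2\|_{L^2}.
\end{equation}
The symbol is chosen so that the flux of $\Mc(w,w)$ is exactly $w^2$. That is,
\[
\frac{\mathrm d}{\mathrm dt}\int\phi\,\Mc(w,w)\diff s=\int\phi'w^2\diff s+2\int\phi\,\Mc(\Ac w+\Rc+\Hc+f,w)\diff s.
\]
Integrate over $I$. By \eqref{Mb}, \eqref{deceq} and \eqref{RH}, the boundary terms and the terms with $\Rc$, $\Hc$ and $f$ satisfy the bound in \eqref{LS}.

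For the transport term put $\Mc_1=\Mc(\tilde P\cdot,\tilde P\cdot)$. Replacing $\Mc_1(W\Gamma*w,w)$ by $W\Mc_1(\Gamma*w,w)$ costs $O(\qf)$ times the right side of \eqref{Mb} with $f_1=f_2=w$. Since $\Gamma$ is odd,
\[
\hat\Gamma(\xi_1)+\hat\Gamma(\xi_2)=(\xi_1+\xi_2)\int_0^1\hat\Gamma'(a\xi_1-(1-a)\xi_2)\diff a.
\]
So $2\Mc_1(\Gamma*w,w)=\partial_s\Mc_2(w,w)$, where $\Mc_2$ has size $T/r_1$ at scale $\la_-^{-1}$. On the support of $\phi$ we have $|W|\lesssim\ve^2\Sigma\lesssim\ve^2r_0/T$. Hence $|(\phi W)_s|\lesssim\qf r_1$. After an integration by parts, this term is also $O(\qf)$ times the right side of \eqref{Mb}. Since $\int_I\qf\lesssim\ve^2$, \eqref{LS} follows.\qed

\subsection{Higher Sobolev norms}\label{s:sob}
To prove \eqref{m4}, take $\ve=C\ve_0$. For $\la>1$, repeat Section \ref{s:dec} without spatial weights and with $\chi=1$. In Step 1, simply put the highest factor in $L^2$ and estimate the other two by \eqref{pair}. Step 2 needs only \eqref{pair} and the bound on $Q$. In Step 3, use $S^4\lesssim T^{-4/3}$ and let $(C\ve)^n$ absorb the powers of $n$. The result is
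\[
\|(\partial_t+i\omega(D))\ka_\la-\Ac\ka_\la\|_{L^2}\lesssim_r\qf_1(t)\sum_\mu\min\big(\la/\mu,(\mu/\la)^{r+1}\big)\|\ka_\mu\|_{L^2}.
\]
Here $\qf_1$ is $\qf$ plus the sum in \eqref{pair}, taken at the fixed time $t$ with $\la_-=1$. So $\int_I\qf_1\lesssim\ve_0^2$. The coefficients of $\Ac$ still satisfy $\|W_s\|_{L^\infty}\lesssim\qf$, so its symmetric part has norm $O(\qf)$ on $L^2$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\sum_{\la>1}\la^{2r}\|\ka_\la\|_{L^2}^2\lesssim_r\qf_1\|\ka\|_{H^r}^2.
\]
The low frequencies are bounded by the $Z$-norm, and Gronwall's inequality gives \eqref{m4}.

\section{\texorpdfstring{$Z$}{Z}-norm estimates}\label{s:z}

In this section we prove Lemma \ref{LZ}.

\subsection{Large and small frequencies}
By the Cauchy--Schwarz inequality and Lemma \ref{Lenergy},
\[
\|\hat\ka_\la\|_{L^\infty}\lesssim\la_-^{5\delta}\|\ka_\la\|_{X_\la}\lesssim\ve_0\la_+^{-\sigma}N_\la^{2\delta}.
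\]
By \eqref{par}, this is $O(\ve_0\la_+^{-1-\gamma})$ if $N_\la\le2^{200}$ or $\la\ge T^{1/100}$.

Fix $\xi\ne0$ and a dyadic $\la$ with $\psi_\la(\xi)\ge1/2$. It remains to follow $|\hat\ka_\la(t,\xi)|$ through the intervals on which $N:=N_\la>2^{200}$ and $\la<T^{1/100}$. These are all the intervals from some point on, and on them $\la_+\le N^{1/100}$. Put
\[
R=\la_-^{-1}N^{9/20},\qquad\tau=T\la_-\la_+^{-4},\qquad E=\la_+^{-1-\gamma}N^{-\delta/4}.
\]
Then
\begin{equation}\label{Rpar}
M_\la R^{-5\delta}\le E,\qquad R^2/\tau=\la_+^4N^{-1/10}\le N^{-1/20}.
\end{equation}

\subsection{Testing by a wave packet}
Let $\beta$ be a real Schwartz function with $\beta(0)=1$ and $\hat\beta$ supported in $[-1,1]$. Define
\[
\mathbf w=e^{-it\omega(D)}\big(\beta(s/R)e^{is\xi}\big),\qquad\mathfrak a(t)=\jp{\ka_\la,\mathbf w}_{L^2}.
\]
With $s_\xi=tv(\xi)$, Plancherel's theorem gives
\begin{equation}\label{wp}
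\|\mathbf w\|_{L^2}\lesssim R^{1/2},\qquad\|(D-\xi)\mathbf w\|_{L^2}\lesssim R^{-1/2},\qquad\|(s-s_\xi)\mathbf w\|_{L^2}\lesssim\tau R^{-1/2}.
\end{equation}
For any $h$, the function $h^R=\beta(s/R)h$ satisfies
\begin{equation}\label{trunc}
\|h-h^R\|_{L^1}+R^{1/2}\|h-h^R\|_{L^2}+R^{-1}\|sh^R\|_{L^1}\lesssim R^{-5\delta}\||s|^\alpha h\|_{L^2}.
\end{equation}
In particular, $|\mathfrak a(t)|=|\hat\ka_\la(t,\xi)|+O(\ve_0E)$. We shall prove that
\begin{equation}\label{ode}
\mathfrak a'=\jp{\Ac\ka_\la+\Rc+\Hc+f,\mathbf w}=i\vartheta(t)\mathfrak a+\frac{\mathrm d}{\mathrm dt}\jp{B,\mathbf w}+O_{L^1(I)}(\ve^3E),
\end{equation}
where $\vartheta$ is real, $\int_I|\vartheta|\lesssim\la_+$, and $\jp{B,\mathbf w}=O(\ve^3E/\la_+)$.

Granting this, multiply by $e^{-i\int\vartheta}$ and integrate. We find that $|\hat\ka_\la(t,\xi)|$ varies by $O(\ve_0E)$ on $I$. The factors $N^{-\delta/4}$ are summable over the intervals. This proves Lemma \ref{LZ}, and also shows that $|\hat\ka(t,\xi)|$ converges as $t\to\infty$. At $\xi=0$, $\hat\ka$ is constant in time.

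\subsection{Nonresonant terms}
Write $\Hc=(\partial_t+i\omega(D))B-f'$. By \eqref{deceq}, \eqref{Best} and $d_\la\ge\ell_\la$,
\[
\|f\|_{L^1L^2}+\|f'\|_{L^1L^2}+\|B\|_{L^\infty L^2}\lesssim\ve^3\ell_\la^{-\alpha}M_\la.
\]
The two coefficients $W$ in \eqref{HLL} are $O(\ve^2S^2)$ and are supported where $\rho_\la\gtrsim\ell_\la$. By Lemma \ref{weights}(c) and \eqref{BA},
\[
\|W\,\Gamma*\ka_\la\|_{L^1L^2}\lesssim\ve^3\la_+N^{1/15}\ell_\la^{-\alpha}M_\la.
\]
All these terms are acceptable in \eqref{ode}, because
\[
R^{1/2}\la_+N^{1/15}\ell_\la^{-\alpha}M_\la\le\la_+^{3-\sigma}N^{9/40+1/15-1/2}\le E.
\]

\subsection{The nonlocal transport term}
The remaining part of $\Ac$ contributes $-\jp{V_4\partial_s\ka_\la,\mathbf w}$. By \eqref{V4},
\[
|V_4(s_\xi)|\lesssim\frac{\ve^2}{T\la_-},\qquad|V_4(s)-V_4(s_\xi)|\lesssim\ve^4\,\frac{\log N}T\,\frac{|s-s_\xi|}{T\la_-^2}.
\]
Indeed, $s_\xi\approx T\la_-^2$. For $|s|\ge s_\xi/2$ we have $S^4\lesssim T^{-2}\la_-^{-2}$, and the integral of $S^4$ over $|s|\le s_\xi/2$ is $O(T^{-1}\log N)$. The $Z$ bound gives $\|\ka_\la\|_{L^2}\lesssim\ve\la^{1/2}\la_+^{-1-\gamma}$. From \eqref{wp} we therefore get
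\[
\jp{V_4\partial_s\ka_\la,\mathbf w}=i\xi V_4(t,s_\xi)\,\mathfrak a+O\big(\ve^3T^{-1}\la_+^{1/2}N^{-9/40}\log N\big).
\]
This has the form required in \eqref{ode}.

\subsection{Space-time resonances}
Let $h$ be the profile of the sum of the blocks of $\ka$ between $2^{-7}\la$ and $2^7\la$. It is real, and
\[
\|\hat h\|_{L^\infty}\lesssim\ve\la_+^{-1-\gamma},\qquad\||s|^\alpha h\|_{L^2}\lesssim\ve M_\la.
\]
The term $\Rc$ is a trilinear expression in $h$. By Lemma \ref{lin}, \eqref{trunc} and \eqref{Rpar}, replacing $h$ by $h^R$ changes $\jp{\Rc,\mathbf w}$ by $O(\ve^3E/T)$.

After this replacement, the Fourier transform of $e^{it\omega(D)}\Rc$ at a frequency $\eta$ is a finite sum of integrals
\[
i\eta\,\psi_\la(\eta)\iint e^{it\Phi}\,b\;\widehat{h^R}(\eta+\eta_1)\,\widehat{h^R}(\eta+\eta_2)\,\overline{\widehat{h^R}(\eta+\eta_1+\eta_2)}\diff\eta_1\diff\eta_2.
\]
Here $b$ is the symbol of $\Cc$ times real cutoffs. It is real, and supported where $|\eta_1|,|\eta_2|\le|\eta|/10$. The phase is
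\[
\Phi=\omega(\eta)-\omega(\eta+\eta_1)-\omega(\eta+\eta_2)+\omega(\eta+\eta_1+\eta_2)=\eta_1\eta_2\int_0^1\!\!\int_0^1v'(\eta+a_1\eta_1+a_2\eta_2)\diff a_1\diff a_2.
\]
Its only critical point is $\eta_1=\eta_2=0$. The critical value and the signature are both zero.

Rescale $\eta_1,\eta_2$ by $\la$. The phase is then uniformly nondegenerate, with large parameter $K=\la^2\tau\le N$. Each derivative of the amplitude $A$ costs a factor $O(\la R)$. The stationary phase theorem \cite[Theorem 7.7.5]{Ho} expresses the integral as
\[
\sum_{j<n}K^{-1-j}L_jA(0)+O\big(K^{-n}\|A\|_{C^{2n}}\big),
\]
where $L_j$ is a differential operator of order $2j$. By \eqref{Rpar}, $(\la R)^2/K\le N^{-1/20}$. Taking $n=21$, we find that the sum of our integrals equals
\[
\frac it\,\mathfrak b(\eta)\psi_\la(\eta)\,|\widehat{h^R}(\eta)|^2\,\widehat{h^R}(\eta)+O\big(\ve^3T^{-1}\la_+^{-1-\gamma}N^{-1/20}\big).
\]
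The coefficient $\mathfrak b$ is real, because the signature is zero. It satisfies $|\mathfrak b|+\la_-|\mathfrak b'|\lesssim\la_+^2\log(2+\la)$.

Pairing with $\mathbf w$ averages this expression over $|\eta-\xi|\le R^{-1}$. On that set $\widehat{h^R}(\eta)=\hat h(\xi)+O(\ve E)$, by \eqref{trunc}. Also $\mathfrak a=\psi_\la(\xi)\hat h(\xi)+O(\ve E)$. Since $|\mathfrak b|\,\|\hat h\|_{L^\infty}^2\lesssim\ve^2$, we obtain
\[
\jp{\Rc,\mathbf w}=\frac it\,\mathfrak b(\xi)|\hat h(\xi)|^2\,\mathfrak a+O(\ve^3E/T).
\]
This completes the proof of \eqref{ode}, and with it the proofs of Lemma \ref{LZ} and Theorem \ref{main}.

\section{Asymptotic behavior and optimality}\label{s:asy}

\begin{proof}[Proof of Theorem \ref{asym}]
The convergence of $|\hat\ka|$ was shown in Section \ref{s:z}. All the preceding estimates now hold with $\ve=C\ve_0$. For large $b$ put $\theta^b(t,y)=\theta(bt,b^{1/3}y)$.

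\smallskip\noindent{\bf 1. Compactness.}
On a compact subset of $(0,\infty)\times\R$ we have $T\approx b$ and $|s|\lesssim T^{1/3}$. There \eqref{pw} gives $\la_+a_\la\lesssim\la_*(\la_*/\la)^{1/2}$. Hence $\partial_y\theta^b$ and $b\,\Cc(\ka,\ka,\ka)$ are locally bounded, and the blocks above $K\la_*$ contribute $O(K^{-1/2})$ to each. In particular, $\partial_y\theta^b$ is locally equicontinuous in $y$.

The blocks below $K\la_*$ vary on a length scale that tends to infinity, while the kernel of $\Cc$ has scale $1$ and integral $1/4$. So $b\,\Cc(\ka,\ka,\ka)-\frac14(\partial_y\theta^b)^3\to0$ locally uniformly. By \eqref{high} and \eqref{V4}, the rest of $bF$ is $O(b^{-1/3}\log b)$. For a test function $\phi$, we also have $b\,\omega(b^{-1/3}D)\phi\to\frac12D^3\phi$ in $L^1$.

It follows that $\int\theta^b\phi\diff y$ is locally Lipschitz in $t$, uniformly in $b$. By the Arzel\`a--Ascoli theorem, every sequence $b\to\infty$ has a subsequence along which $\theta^b$ and $\partial_y\theta^b$ converge locally uniformly. The limit $\bar\theta$ solves
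\begin{equation}\label{mkdv}
\bar\theta_t=\tfrac12\bar\theta_{yyy}+\tfrac14\bar\theta_y^3.
\end{equation}

\smallskip\noindent{\bf 2. Bounds on the limit.}
Let $\bar S=t^{-1/4}(t^{1/3}+|y|)^{-1/4}$. The rescalings of $P_{\le1}\ka$ have the same limit as those of $\ka$. So \eqref{c1}, the bound on $Q$ and Fatou's lemma give
\begin{equation}\label{lim1}
|\bar\theta_y|\lesssim\ve_0\bar S,\qquad\int_{t_0}^{8t_0}\|\bar S\,\bar\theta_{yy}\|_{L^\infty}\diff t\lesssim\ve_0\quad\text{for all }t_0>0.
\end{equation}
We also have $\|\theta(t)-\theta(1)\|_{L^2}\lesssim\ve_0t^{1/6}$. Above frequency $\la_*$, this follows from the $Z$ bound. Below $\la_*$, it follows from Duhamel's formula, \eqref{lowF} and $|e^{-i(t-1)\omega}-1|\lesssim t|\xi|^3$. Let $\theta_*(y)=\arctan\vp_0'(\pm\infty)$ for $\pm y>0$. After rescaling, Fatou's lemma gives
\begin{equation}\label{lim2}
\|\bar\theta(t)-\theta_*\|_{L^2}\lesssim\ve_0t^{1/6}.
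\end{equation}

\smallskip\noindent{\bf 3. Uniqueness of the limit.}
Suppose that $\bar\theta_1$ and $\bar\theta_2$ satisfy \eqref{mkdv}--\eqref{lim2} with the same $\theta_*$. Their difference solves
\[
w_t=\tfrac12w_{yyy}+Uw_y,\qquad U=\tfrac14\big(\bar\theta_{1y}^2+\bar\theta_{1y}\bar\theta_{2y}+\bar\theta_{2y}^2\big),\qquad\int_{t_0}^{8t_0}\|U_y\|_{L^\infty}\diff t\lesssim\ve_0^2.
\]
The $L^2$ energy estimate is justified by mollification and Friedrichs' commutator lemma. It gives
\[
\|w(t)\|_{L^2}\lesssim(t/t_0)^{C\ve_0^2}\,t_0^{1/6}\longrightarrow0\qquad\text{as }t_0\to0.
\]
So the limit is unique and depends only on $\theta_*$, and the whole family $\theta^b$ converges.

Every rescaling of the limit is again a limit. Hence $\bar\theta(t,y)=\Theta(y/t^{1/3})$, and \eqref{mkdv} reduces to the equation in \eqref{P2}. The values $\Theta(\pm\infty)$ follow from \eqref{lim2}, since $\Theta$ is Lipschitz.
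\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose that the implication holds. Apply it to $\eta\vp_0$, where $\vp_0$ is an even Schwartz function, and let $\eta\to0$. The solutions are global by Theorem \ref{main}, and their nonlinearity is $O(\eta^3)$ on bounded time intervals. So, for each fixed $t$, $\eta^{-1}\ka(t)$ converges in $L^2$ to a translate of $e^{-i(t-1)\omega(D)}\vp_0''$. Hence
\[
\|P_\la e^{-i(t-1)\omega(D)}\vp_0'\|_{L^\infty}\lesssim t^{-1/2}\|\vp_0''\|_{H^{\sigma,\alpha}},\qquad\la\ge1.
\]
Let $t\to\infty$ along the ray $s=tv(\xi)$. Since $|v'(\xi)|\approx\xi^{-4}$ for $|\xi|\ge1$, stationary phase gives
\[
|\xi|^3|\hat\vp_0(\xi)|\lesssim\|\vp_0''\|_{H^{\sigma,\alpha}},\qquad|\xi|\ge1.
\]
If $\sigma<1$, this fails for $\vp_0=e^{-x^2}\cos\la x$ as $\la\to\infty$. If $\alpha\le1/2$, it fails for functions with frequencies $1\le|\xi|\le2$, because $H^{1/2}(\R)$ does not embed in $L^\infty$.
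\end{proof}

\appendix
\section{Estimates of the symbols}

\begin{proposition}\label{symb}
There is a symmetric bilinear form $V_2$ with $\partial_sV_2=G_2$. Put
\[
\Cc'(f_1,f_2,f_3)=3\Cc(f_1,f_2,f_3)+V_2(f_2,f_3)f_1.
\]
The symbols of $V_2$, $\Cc$ and $\Cc'$ are smooth, real and even, and the symbol of $\Cc$ equals $1/4$ at the origin. Let $\la_1\ge\la_2\ge\la_3$. On frequencies $\jp{\xi_j}\approx\la_{j+}$, the three forms have the following sizes at scale $1$:
\[
V_2:\ \frac{\log(2+\la_2)}{\la_{1+}^2\la_{2+}},\qquad\Cc':\ \frac{\log(2+\la_3)}{\la_{1+}\la_{2+}\la_{3+}},\qquad\Cc:\ \frac{\log(2+\la_3)}{\la_{2+}^2\la_{3+}}.
\]
\end{proposition}

\begin{proof}
By \eqref{Gn} and \eqref{diffsize}, for $n=2,3$ the form $G_n$ has size
\[
\prod_j\la_{j+}^{-1}\Big(1+\int_0^1\min(\la_{n+}\zeta,1)\frac{\mathrm d\zeta}\zeta\Big)\lesssim\log(2+\la_n)\prod_j\la_{j+}^{-1}.
\]
Its kernel is real. The substitution $\zeta\to-\zeta$ shows that the symbol of $G_3$ is real and even, and that the symbol of $G_2$ is imaginary and odd. Being also symmetric, the latter vanishes when $\xi_1+\xi_2=0$. Dividing it by $i(\xi_1+\xi_2)$ gives a smooth, real, even symbol, which defines $V_2$.

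The size of $V_2$ is now clear if $\la_1\lesssim1$. It is also clear if $\la_1\gg\la_{2+}$, since the output frequency is then comparable to $\la_1$.

For $\la_1\approx\la_2\gg1$ we compute $V_2$ explicitly. Write $\ub=(U^\parallel+iU^\perp)e^{i\theta}$, so that
\begin{equation}\label{GU}
\Re G=\partial_sU^\parallel-\ka U^\perp,\qquad\Im G=\partial_sU^\perp+\ka U^\parallel.
\end{equation}
Subscripts will denote the degree in $\theta$. We have $U_1^\perp=(\jp D^{-1}-1)\theta$. Let $[f]_\zeta=\int_0^1f(s+a\zeta)\diff a$. To second order, $|A|=1-\frac12([\theta^2]_\zeta-[\theta]_\zeta^2)$. Also $\frac1\pi\int|\zeta|K_1(|\zeta|)[f]_\zeta\diff\zeta=\jp D^{-1}f$. Therefore
\begin{align*}
U_2^\parallel&=\frac1{2\pi}\int\Big(|\zeta|K_1(|\zeta|)\big([\theta^2]_\zeta-[\theta]_\zeta^2\big)-K_0(|\zeta|)(\Delta_\zeta\theta)^2\Big)\diff\zeta\\
&=\theta\jp D^{-1}\theta-\frac12\theta^2-\frac1{2\pi}\int|\zeta|K_1(|\zeta|)[\theta]_\zeta^2\diff\zeta.
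\end{align*}
By \eqref{GU},
\[
V_2=\partial_s^{-1}\big(\theta\jp D^{-1}\theta_s\big)-\frac1{2\pi}\int|\zeta|K_1(|\zeta|)[\theta]_\zeta^2\diff\zeta.
\]
As a form in $\theta$, the first term has the symbol $\frac12\Pi$, where
\begin{equation}\label{Pi}
\Pi(\xi_1,\xi_2)=\frac{\xi_1/\jp{\xi_1}+\xi_2/\jp{\xi_2}}{\xi_1+\xi_2}=\int_0^1\jp{a\xi_1-(1-a)\xi_2}^{-3}\diff a.
\end{equation}
For $|\xi_1|\approx|\xi_2|\gtrsim1$, $\Pi$ is an elliptic symbol. It has order $-1$ if the signs agree, by the first expression, and order $-3$ if they differ, by the second. The operator $\theta\mapsto[\theta]_\zeta$ has size $\min(1,(\la_1|\zeta|)^{-1})$ at scale $\jp\zeta$. So both terms of $V_2$ have size $\la_1^{-1}$ as forms in $\theta$, and size $\la_1^{-3}$ as forms in $\ka$.

The sizes of $\Cc'$ and $\Cc$ follow from
\[
\Cc'(f_1,f_2,f_3)=3G_3(f_1,f_2,f_3)-V_2(f_1,f_2)f_3-V_2(f_1,f_3)f_2
\]
and $\log(2+\la_2)/\la_{2+}\lesssim\log(2+\la_3)/\la_{3+}$.

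Finally, \eqref{GU} gives $\Cc(\ka,\ka,\ka)=\partial_sU_3^\perp+\ka\,\partial_s^{-1}(\ka U_1^\perp)$. The term $U_3^\perp$ is an integral of products of differences of $\theta$, so it has a smooth symbol as a form in $\ka$. Also $U_1^\perp=\frac12\ka_s$ to leading order at zero frequency. Hence the symbol of $\Cc$ at the origin is $1/4$.
\end{proof}

\begin{lemma}\label{quot}
After smooth cutoff to the indicated frequencies, the following symbols have the stated sizes at scale $\la^{-1}$.
\begin{enumerate}
\item[(a)] Let the numbers $|\xi_j|\approx\la$ agree to within two percent, and let $\xi_1\xi_2<0$. Then $\dfrac{v(\xi_1+\xi_2+\xi_3)-v(\xi_3)}{v(\xi_1)-v(\xi_2)}$ has size $1$.
\item[(b)] Let $|\xi_j|\approx\la$, with equal signs. Then $\big(\omega(\xi_1+\xi_2+\xi_3)-\sum\omega(\xi_j)\big)^{-1}$ has size $\la_-^{-3}$.
\item[(c)] Let $|\xi_1|,|\xi_2|\approx\la$. Then $\dfrac{\xi_1+\xi_2}{\omega(\xi_1)+\omega(\xi_2)-c(\xi_1+\xi_2)}$ has size $\la_-^{-2}$ if $c=0$, and size $\la_+^3$ if $c=1$. The statement for $c=1$ also holds on $|\xi_1|,|\xi_2|\lesssim\la\le1$.
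\end{enumerate}
\end{lemma}

\begin{proof}
In (a), cancel the factor $\xi_1+\xi_2$. What remains is the mean of $v'$ between $\xi_3$ and $\xi_1+\xi_2+\xi_3$, divided by its mean between $-\xi_2$ and $\xi_1$. On both intervals $v'$ is an elliptic symbol of size $\la_-\la_+^{-4}$.

In (b), take $\xi_j>0$. The denominator is positive, because $\omega$ is strictly convex on $(0,\infty)$ and $\omega(0)=0$. Rescale the frequencies by $\la$ and divide by $\la_-^3$. As $\la\to0$, the result converges with all derivatives to $\frac32(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$. As $\la\to\infty$, it converges to $2$. So it is uniformly smooth and bounded below.

In (c), the symbol is $(1-\Pi)^{-1}$ if $c=0$, and $-\Pi^{-1}$ if $c=1$. The function $1-\Pi$ is the mean of $v$ between $-\xi_2$ and $\xi_1$, so it is comparable to $\la_-^2$. For $\la\gtrsim1$, both assertions follow from the description of $\Pi$ after \eqref{Pi}. For $\la\le1$, the functions $\la^{-2}v(\la\,\cdot)$ are uniformly smooth on bounded sets and $\Pi\approx1$, which gives the remaining cases.
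\end{proof}

\end{document}
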